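\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\ee{\mathbf{e}}
\newcommand\ii{\mathrm{i}}
\newcommand\poly{\mathrm{poly}}
\newcommand\negl{\mathrm{negl}}
\newcommand\wt{\widetilde}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Failure of the Oka principle for embeddings]{Failure of the Oka principle for proper holomorphic embeddings of Riemann surfaces into $\C^*\times\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
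\keywords{Riemann surface, proper holomorphic embedding, Oka principle, density property, Wiman--Valiron theory}
\subjclass[2020]{32Q40; 32Q56; 32H35; 32M17}

\begin{document}

\begin{abstract}
We prove that every proper holomorphic embedding of a once-punctured compact Riemann surface into $\C^*\times\C$ is null-homotopic. Hence the Oka principle for proper holomorphic embeddings of open Riemann surfaces fails for a Stein surface with the density property. It also fails for $(\C^*)^2$. The obstruction is carried by a bordered complex curve attached to a compact holomorphically convex set.
\end{abstract}

\maketitle

\section{Introduction}

Is every open Riemann surface biholomorphic to a closed complex curve in $\C^2$? This question of Forster \cite{Forster} and of Bell and Narasimhan \cite{BN} is the case of the embedding problem for Stein manifolds left open by Eliashberg and Gromov \cite{EG} and Sch\"urmann \cite{Sch}. It also limits the theory of curves attached to compact sets. Forstneri\v c \cite{F22} found Stein neighbourhoods of unions $A\cup K$ of a bordered complex curve and a holomorphically convex set, and asked whether there are Euclidean ones. He posed that problem only in dimension at least three, where $A$ itself is known to embed.

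The strongest known constructions, such as those of Forstneri\v c and Wold \cite{FW}, rest on Anders\'en--Lempert theory. This theory is available on all Stein manifolds with Varolin's density property \cite{Var}. Every continuous map from an open Riemann surface to such a manifold is homotopic to a proper holomorphic embedding if the dimension is at least three, and to a proper holomorphic immersion with simple double points in dimension two \cite{AW,AFRW,F19}. The question is whether the double points can be removed.

The basic noncontractible test case is $\C^*\times\C$. Ritter \cite{R13} proved that every continuous map from a finitely connected circular domain without punctures to $\C^*\times\C$ is homotopic to a proper holomorphic embedding, and called this the \emph{strong Oka principle}. L\'arusson and Ritter \cite{LR} obtained proper immersions with finitely many double points in all nontrivial classes on finitely punctured planes. They left open whether the principle survives in the presence of punctures. For the target $(\C^*)^2$, Ritter \cite{R18} proved it on every open Riemann surface, at the price of deforming the complex structure.

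We show that the principle is false in general.

\begin{theorem}\label{th:main}
Let $X$ be a compact Riemann surface with one point removed. Every proper holomorphic map $X\to\C^*\times\C$ which is injective outside a compact set is null-homotopic.
\end{theorem}

No condition is imposed on the growth of the map or on the conformal structure of $X$.

\begin{corollary}\label{cor:main}
Let $X$ be a once-punctured compact Riemann surface of positive genus. The following homotopy classes contain no proper holomorphic embedding, and no proper holomorphic immersion with finitely many double points:
\begin{enumerate}[\rm (a)]
\item every nontrivial class of maps $X\to\C^*\times\C$;
\item every class of maps $X\to(\C^*)^2$ for which the image of $\pi_1(X)$ in $\Z^2$ has rank one.
\end{enumerate}
\end{corollary}

For (b), compose with a monomial automorphism so that the second component has a logarithm, and apply (a) to the resulting lift. Theorem \ref{th:main} also says that a properly embedded copy of $X$ in $\C^2$ cannot be linked with a complex line which it avoids.

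The hypotheses cannot be dropped. The curve $\C^*\times\{0\}$ has two punctures and is not null-homotopic. By \cite{R18}, the classes in (b), and hence those in (a), contain proper embeddings for other complex structures on the smooth surface $X$. So it matters that the end is a puncture. Properness matters as well. Let $\zeta_W$ be the Weierstrass zeta function, with periods $\omega_1,\omega_2$ and quasi-periods $\eta_1,\eta_2$. By Legendre's relation, the functions $\exp(\omega_j\zeta_W(u)-\eta_ju)$, $j=1,2$, define a homotopically nontrivial injective immersion of the punctured torus into $\C^*\times\C$.

Theorem \ref{th:main} follows from a result about bordered curves attached to compact sets. Let $F:X\to\C^*\times\C$ be a map, and let $K\subset\C^*\times\C$ and $A\subset X$ be compact. We write $K\cup_FA$ for the quotient of the disjoint union $K\sqcup A$ in which $a\in A$ is identified with $F(a)$ whenever $F(a)\in K$. Thus the double points of $F$ outside $K$ are pulled apart. A map on $K\cup_FA$ is called holomorphic if it is holomorphic near $K$ and near $A$.

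\begin{theorem}\label{th:AK}
Let $X$ be as in Theorem \ref{th:main}. Let $F:X\to\C^*\times\C$ be a proper, generically injective holomorphic map which is surjective on fundamental groups. For every sufficiently large compact set $K\subset\C^*\times\C$ there is a compact bordered Riemann surface $A\subset X$ such that every injective holomorphic map $K\cup_FA\to\C^*\times\C$ is null-homotopic on $A$.
\end{theorem}

To deduce Theorem \ref{th:main}, suppose that $F$ is a counterexample. Taking a root of its first component makes it surjective on fundamental groups. It is generically injective, being a finite map with one-point fibres near infinity. If $K$ contains its double points, then the inclusion of $K$ and the map $F$ together contradict Theorem \ref{th:AK}.

It is known that hyperbolicity can prevent a \emph{given} function from being one component of an embedding; see \v Cerne and Forstneri\v c \cite{CF}. The difficulty is that automorphisms of the target make both components arbitrarily complicated. We undo this by a descent on the logarithmic derivative of the maximum modulus, in the spirit of the degree reduction behind the theorem of Abhyankar and Moh \cite{AM}. Wiman--Valiron theory \cite{Hay,Mac} provides a large piece of curve which is a graph in the universal covering $\C^2$. Its integer translates are barriers for the rest of $K\cup_FA$, and Schottky's theorem turns them into global estimates. At several points we take the logarithm of a function without zeros. This is where $K$ is used: it kills the cycles of $X$ which are trivial in $\C^*\times\C$.

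The argument needs the translations, and it does not settle the problem in $\C^2$. The planar case of the question in \cite{LR} also remains open. The results do show that the density property alone is not enough to remove double points within a homotopy class, and they suggest the following candidate for a counterexample.

\begin{problem}
Does a very general once-punctured Riemann surface of genus at least two admit a proper holomorphic embedding into $\C^2$?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

Fix $X$ and $F$ as in Theorem \ref{th:AK}; then $X$ has positive genus. Put $\ee(\zeta)=e^{2\pi\ii\zeta}$, and let $\pi(x_1,x_2)=(\ee(x_1),x_2)$ be the covering $\C^2\to\C^*\times\C$. Choose a coordinate $z$ identifying the end of $X$ with $\{|z|>1/2\}$, and set $X_t=X\setminus\{|z|>e^t\}$ for $t\ge0$.

The circle $|z|=1$ is null-homologous, so on the end $F$ has a lift $\wt F$ to $\C^2$. After a translation we have $\wt F(1)=0$. Consider the bidiscs and annuli
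\[
P_\theta=\{|x_1|\le re^\theta,\ |x_2|\le re^\theta\},\qquad A_\theta=\{1\le|z|\le e^{T+\theta}\},\qquad 0\le\theta\le L.
\]
Here $L$ is an absolute constant, fixed at the end of Section \ref{sec:proof}. The number $r\ge2$ is so large that $\wt F(\{|z|=1\})\subset\mathring P_0$ and $F(X_0)\subset\pi(\mathring P_0)$. Let $K$ be any compact set containing $\pi(P_{L+1})$. The parameter $T$ is large; in particular $F(\{|z|\ge e^T\})\cap K=\varnothing$. We shall prove Theorem \ref{th:AK} with $A=X_{T+L+1}$. Positive constants denoted $c,C$ may depend on $X,F,K$, but never on $T$ or on the functions considered.

Set $W_\theta=P_\theta\sqcup A_\theta$. We write $p\sim q$ if $p,q\in W_\theta$ give the same point of $K\cup_FA$. A \emph{function on $W_\theta$} is a pair of holomorphic functions $u_P$ near $P_\theta$ and $u_A$ near $A_\theta$ such that $u_A=u_P\circ\wt F$ near the unit circle. When speaking of paths we glue this circle to $P_\theta$ by $\wt F$. With this gluing $W_\theta$ is connected and simply connected, so functions on it lift to coverings of their target. If $u_P$ has period $1$ in $x_1$, then it descends to $\pi(P_\theta)$, and composition with $F$ extends $u_A$ holomorphically to $X_{T+\theta}$.

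For $u\not\equiv0$ let $M_u(\theta)=\max_{W_\theta}|u|$. The maximum is attained on the distinguished boundary of $P_\theta$ or on the outer circle of $A_\theta$. By Hadamard's theorem, $\log M_u$ is convex. Its left derivative $s_u(\theta)$ is nonnegative and nondecreasing.

\begin{definition}\label{def:pair}
A \emph{pair of level $\theta$} consists of functions $h,y$ on $W_\theta$ such that, for some root of unity $\omega$:
\begin{enumerate}[\rm (i)]
\item $h(x_1+1,x_2)=h(x_1,x_2)+1$ and $y(x_1+1,x_2)=\omega y(x_1,x_2)$ on $P_\theta$;
\item if $h(q)-h(p)=m\in\Z$ and $y(q)=\omega^my(p)$, then $p\sim q$;
\item $h(0)=0$, and $y(0)=0$ if $\omega=1$.
\end{enumerate}
If $\omega$ has order $l$, the \emph{complexity} of the pair is $\max\{\sqrt l,\ l\,s_y(\theta)\}$.
\end{definition}

We restore (iii) tacitly by subtracting constants. Lowering the level does not increase the complexity. If $\omega=\ee(k/l)$, then $(h,y\,\ee(-kh/l))$ is a pair with multiplier $1$.

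An injective holomorphic map $(f,g):K\cup_FA\to\C^*\times\C$ which is not null-homotopic on $A$ has some degree $d\neq0$ on $\pi(P_L)$. It then gives the pair $(\log f/(2\pi\ii d),\,g)$ of level $L$. Theorem \ref{th:AK} is therefore a consequence of the next two statements. The first is proved in Section \ref{sec:proof}.

\begin{theorem}\label{th:descent}
There is a number $\nu_0$ such that, for all large $T$, the existence of a pair of level $L$ implies the existence of a pair of level $3$ and complexity at most $\nu_0$.
\end{theorem}

\begin{lemma}\label{lem:none}
Given $\nu_0$, there is no pair of level $3$ and complexity at most $\nu_0$ if $T$ is large enough.
\end{lemma}

We use the classical theorems of Schottky and Landau \cite{Ahl}. The latter, applied to $\ee(u)$, shows that every holomorphic function $u:\D\to\C\setminus\Z$ satisfies
\begin{equation}\label{eq:Landau}
|u'(0)|\le C\,(1+|\Im u(0)|).
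\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:none}]
Suppose such pairs exist for a sequence $T\to\infty$. We may assume that $\omega=\ee(k/l)$ is fixed, with $k,l$ coprime. The function $Y=y^l$ is periodic, and $M_Y(3)\le e^{\nu_0}M_Y(2)$. We pass to subsequences freely.

\emph{Case 1: $M_Y(2)$ is attained on $P_2$.} Normalize $M_Y(2)=1$. Then $Y$ converges on $\pi(\mathring P_3)$ to a function $Y_\infty$, which is nonconstant by (i) and (iii). On $X$ the limit of $Y$ is bounded, hence equal to a constant $c_0$. Thus $Y_\infty\circ F=c_0$ on $X_0$.

Removing finitely many small discs from $X_0$ gives a surface $S$ of positive genus which $F$ embeds into the regular part of the curve $\{Y_\infty=c_0\}$. In a tubular neighbourhood $S\times\D$, the function $Y_\infty-c_0$ is a power of the second coordinate times a function without zeros. Fix $c_1\notin\{0,c_0\}$ close to $c_0$. For large $T$, the set $\{Y=c_1\}$ in this neighbourhood is a finite unbranched covering of $S$, so it is not planar. By (ii), the map $(f,g)=(\ee(h),y\,\ee(-kh/l))$ sends it injectively into the curve $\{f^kg^l=c_1\}\cong\C^*$. This is a contradiction.

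\emph{Case 2: $M_Y(2)$ is attained on the outer circle of $A_2$.} The convex function $t\mapsto\log\max_{X_t}|Y|$ then has slope at most $\nu_0$ on $[0,T+2]$. Normalize $\max_{X_1}|Y|=1$. Then $Y$ converges on $X$ to a nonzero function $Y_\infty$ of polynomial growth. It is nonconstant. For $l=1$ this follows from (iii). For $l\ge2$ it holds because $y$ has monodromy $\omega$ along some loop in $X_0$. Let $d$ be the order of the pole of $Y_\infty$.

For a large fixed $\rho_1$ there are numbers $\rho_T\to\infty$ and domains $V\subset X$ with the following properties. The map $Y:V\to\{|Y|<\rho_T\}$ is proper of degree $d$. The part of $V$ over $\{\rho_1<|Y|<\rho_T\}$ is an annulus with coordinate $t=Y^{1/d}$, and it lies outside $X_1\cup F^{-1}(K)$.

Let $u$ be $\Im h$ minus its average over the fibres of $Y|_V$. The average is harmonic on a disc. Hence $u$ is harmonic on $V$, and its conjugate has period $\pm1$ along a fixed loop in $X_0$. By (ii), each function
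\[
\Delta_j(t)=h(\ee(j/d)t)-h(t),\qquad 0<j<d,
\]
omits a coset of $l\Z$ on the annulus. The modulus of the annulus tends to infinity. So on its middle circle $\Gamma$, \eqref{eq:Landau} gives $|t\Delta_j'|\le o(1)(1+|\Im\Delta_j|)$. Also $u=-\frac1d\sum_j\Im\Delta_j$ and $|\Im\Delta_j|\le\operatorname{osc}_\Gamma u$ on $\Gamma$. Therefore
\[
\operatorname{osc}_\Gamma u\le o(1)(1+\operatorname{osc}_\Gamma u).
\]
By the maximum principle, the oscillation of $u$ on $X_1$ tends to zero. This contradicts the value of the period.
\end{proof}

The remaining lemmas of this section prepare the proof of Theorem \ref{th:descent}.

\begin{lemma}\label{lem:h}
Every pair satisfies $s_h(\theta)\ge1/2$ for $\theta\ge3$, and $M_h(0)\ge1$. Moreover $M_h(0)\to\infty$ as $T\to\infty$, uniformly over all pairs.
\end{lemma}

\begin{proof}
Let $M=M_h(\theta)$. The Schwarz lemma gives $|h|\le e^{-2}M$ on $P_{\theta-2}$ and $|h|\le e^{-3}M$ on $P_0$. The terms of nonpositive degree in the Laurent series of $h_A$ therefore sum to at most $2e^{-3}M$ for $|z|\ge e$. The Schwarz lemma for the other terms gives $M_h(\theta-2)\le M/e$, whence $s_h(\theta)\ge1/2$.

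Next, $h(1,0)=1$. If $M_h(0)$ stayed bounded along a sequence $T\to\infty$, then a subsequence of the maps $\ee(h):X_T\to\C^*$ would converge to a nonzero constant. But these maps are not null-homotopic on $X_0$.
\end{proof}

The point of the following estimates is that they are uniform in $T$.

\begin{lemma}\label{lem:Harnack}
Let $0<\delta\le1\le\theta$, let $u$ be a function on $W_\theta$, and let $p,q\in W_{\theta-\delta}$. Put $\mathcal C=C\delta^{-C}$.
\begin{enumerate}[\rm (a)]
\item If $\Re u>0$, then $|u(p)-u(q)|\le\mathcal C\Re u(q)$.
\item If $u$ omits $0$ and $1$, then $1+\log^+|u(p)|\le\mathcal C(1+\log^+|u(q)|)$.
\item Let $n\ge2$. Suppose that $u-b_1,\dots,u-b_n$ have no zeros, where the $b_j$ are functions with $|b_j-\ee(j/n)|\le1/(10n)$. Then $d(p)\le\mathcal C\,d(q)$ for each of
\[
d=\tfrac1n+\log^+|u|,\qquad d=\tfrac1n+(1-|u|)^+.
\]
\end{enumerate}
The same holds on a hyperbolic plane domain with $\mathcal C=Ce^{C\operatorname{dist}(p,q)}$, where $C$ is absolute.
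\end{lemma}

\begin{proof}
Give $W_\theta$ the Carath\'eodory pseudodistance defined by functions $W_\theta\to\D$. Any two points of $W_{\theta-\delta}$ are joined by a path made of at most $C+C\log(1/\delta)$ arcs of diameter at most $1$. In the bidisc, and in collars of fixed modulus at the two ends of $A_\theta$, this is the Schwarz--Pick lemma; near the unit circle we use $\wt F$. If the collars are wide enough, the rest of $A_\theta$ has diameter at most $1$. Indeed, a function bounded by $1$ differs there from its constant Laurent coefficient by at most $1/10$, and we may normalize it to vanish at a given point.

It remains to prove the estimates with an absolute constant on one such arc. Parts (a) and (b) follow by lifting $u$ to $\D$ and using the Schwarz--Pick lemma and Schottky's theorem.

For (c), let $p$ be a point of the arc with $|u(p)|\le2$, and put $d_0=1/n+\bigl||u(p)|-1\bigr|$. There are indices $j,k$ such that $|b_j-b_k|\ge cd_0$ and both $b_j$ and $b_k$ stay within $Cd_0$ of $u(p)$. Part (b) for $(u-b_j)/(b_k-b_j)$ gives $|u-u(p)|\le Cd_0$ on the arc. If the arc meets $\{|u|=1\}$, choose $p$ there. If not, either $d$ is constant on the arc, or we choose $p$ where $d$ is least. If $|u|>2$ on the whole arc, use (b) with two well separated $b_j$ instead.
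\end{proof}

The next lemma is a version of the theorem of Wiman and Valiron, proved along the lines of Macintyre \cite{Mac}.

\begin{lemma}\label{lem:WV}
Suppose that $\tau/2\le s_u\le\tau$ on $[\theta-\delta,\theta]$, and that $\tau\delta$ exceeds a certain absolute constant. Then there are $\theta_0\in[\theta-\frac23\delta,\theta-\frac13\delta]$, $\sigma\in[\tau/2,\tau]$, and a holomorphic map $\gamma:\{|\xi|<c\sqrt{\tau\delta}\}\to W_\theta$, with $c$ absolute, such that
\[
u(\gamma(\xi))=M_u(\theta_0)e^\xi,\qquad \gamma(\xi)\in W_{\theta_0+(\Re\xi+1)/\sigma}.
\]
The image of $\gamma$ lies either in $\{|z|\ge e^T\}$, or in the intersection of $P_\theta$ with a line $x_2=ax_1$, $|a|=1$. If $\delta\le1$, then $\gamma$ is injective.
\end{lemma}

\begin{proof}
Let $\mu=\log M_u$ and $\Lambda=6\tau/\delta$. Let $\theta_0$ maximize $\mu(t)-\Lambda(t-\theta+\delta/2)^2$ on $[\theta-\delta,\theta]$. It lies within $\delta/6$ of the midpoint. By convexity, $\sigma=\mu'(\theta_0)$ exists, and
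\[
\mu(t)\le\mu(\theta_0)+\sigma(t-\theta_0)+\Lambda(t-\theta_0)^2 .
\]
Let $p_0$ be a point of the distinguished boundary or of the outer circle at which $M_u(\theta_0)$ is attained. The function $v(\eta)=e^{-\sigma\eta}u(e^\eta p_0)/u(p_0)$ satisfies $v(0)=1$ and $|v|\le e$ for $|\eta|\le\Lambda^{-1/2}\le\delta/3$. Hence $|\log v|\le1$ and $|(\log v)'|\le C\sqrt\Lambda\le\sigma/10$ for $|\eta|\le c\Lambda^{-1/2}$. On this disc $\xi=\sigma\eta+\log v(\eta)+\ii\arg u(p_0)$ is a coordinate. Put $\gamma(\xi)=e^\eta p_0$.
\end{proof}

We call $\gamma$ a \emph{sheet} of $u$. Distinct points of its image are never equivalent under $\sim$.

Suppose $\gamma$ is a sheet of $h$ for a pair $(h,y)$, and put $R=M_h(\theta_0)$. We regard $G=y\circ\gamma$ as a function of $\zeta=Re^\xi$ on a piece of the Riemann surface of the logarithm. By Definition \ref{def:pair}(ii),
\begin{equation}\label{eq:sep}
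G(\zeta+m)\neq\omega^mG(\zeta)\qquad\text{for all }m\in\Z\setminus\{0\}.
\end{equation}
Most translates of the sheet also avoid the rest of $W_\theta$.

\begin{lemma}\label{lem:barrier}
For all integers $m$, with at most $C$ exceptions, we have $y(p)\ne\omega^{-m}G(h(p)+m)$ at every $p\in W_\theta$ where the right side is defined.
\end{lemma}

\begin{proof}
Equality gives a point $q$ on the sheet with $p\sim q$ and $m=h(q)-h(p)$. If the sheet lies in the annulus, then $p=q$ and $m=0$. If $p$ and $q$ both lie in $P_\theta$, then $q=p+(m,0)$, so $|m|\le2re^L$.

In the remaining case $p$ lies in $A_\theta\cap F^{-1}(K)$ and is a zero of $\wt F_2-a(\wt F_1+n)$, for some bounded integer $n$. None of these functions vanishes identically, since the first component of $F$ has no logarithm on $X$. By Hurwitz's theorem, the number of such zeros is bounded uniformly for $|a|=1$. So there are boundedly many pairs $(p,q)$, and each determines $m$.
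\end{proof}

Finally we recall the classical solution of a difference equation by a contour integral. Write $DG(\zeta)=G(\zeta+1)-G(\zeta)$. \emph{Periodic} will mean holomorphic with period $1$.

\begin{lemma}\label{lem:sum}
Let $\Sigma\subset\{|\Im\zeta|<\rho\}$, $\rho>2$, be a bounded domain which meets each horizontal line in an interval and contains a rectangle $\{|\Re\zeta-x_0|<3,\ |\Im\zeta|<\rho\}$. Let $G$ be holomorphic on $\Sigma$, with $|DG|\le|\ee(\mu\zeta)|$ for some $\mu\in\R$. Then there is a periodic function $a$ on $\{|\Im\zeta|<\rho-1\}$ such that
\[
|G-a|\le C\operatorname{diam}(\Sigma)\,|\ee(\mu\zeta)|
\]
wherever both are defined. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Multiplying by a power of $\ee(\zeta)$, we may assume $0\le\mu<1$. For $x_0<\Re\zeta<x_0+1$ set
\[
S(\zeta)=\int_{x_0-\ii(\rho-1/2)}^{x_0+\ii(\rho-1/2)}\frac{DG(w)\,dw}{\ee(w-\zeta)-1}.
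\]
Deforming the contour continues $S$ across both vertical sides, and the residue theorem gives $DS=DG$. The function $\ee(\mu t)/(\ee(t)-1)$ is bounded where $\operatorname{dist}(t,\Z)\ge1/4$. Hence $|S|\le C\rho|\ee(\mu\zeta)|$ for $x_0\le\Re\zeta\le x_0+1$, $|\Im\zeta|<\rho-1$. Take $a=G-S$, and sum $DG$ along horizontal lines.
\end{proof}

\section{Proof of Theorem \ref{th:descent}}\label{sec:proof}

The descent alternates between two lemmas. Lemma \ref{lem:A} changes $y$ so that the complexity is bounded by a power of $s_h$. Lemma \ref{lem:B} either halves the complexity, or makes $s_h$ an arbitrarily small power of it.

Both are proved by considering a sequence of counterexamples, with a parameter $\mathfrak b\ge2$ attached to each term. A positive quantity $x$ is \emph{polynomial}, written $\poly$, if $\log x/\log\mathfrak b$ is bounded above along the sequence. It is \emph{superpolynomial} if this ratio tends to $+\infty$. A quantity is \emph{negligible}, written $\negl$, if its modulus is at most the reciprocal of a superpolynomial one. For functions these bounds are uniform on the domain in question. After passing to a subsequence, any given positive quantity is either polynomial or superpolynomial. We do so without comment.

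\begin{lemma}\label{lem:A}
There are an absolute constant $C_1$ and a constant $C_2\ge10$ with the following property. If $T\ge C_2$ and $(h,y)$ is a pair of level $\theta\ge C_1+3$, then for some $\tau\in[1,2s_h(\theta)]$ there is a pair of level $\theta-C_1\tau^{-1/2}$ and complexity at most $(2\tau)^{C_2}$.
\end{lemma}

\begin{proof}
We may assume that the given pair has multiplier $1$, and we denote it by $(h,g)$. We use a small constant $\epsilon$, a large constant $\varrho$ depending on $\epsilon$, and a large constant $C_0$ depending on $\varrho$. All three are absolute.

Let $\tau$ be the least power of $2$ with $\tau\ge\max\{1,s_h(\theta)\}$. As long as $s_h(\theta-C_0\tau^{-1/2})<\tau/2$, replace $(\theta,\tau)$ by $(\theta-C_0\tau^{-1/2},\tau/2)$. By Lemma \ref{lem:h} this stops with $\tau\ge1$. Lemma \ref{lem:WV}, with $\delta=C_0\tau^{-1/2}$, then gives a level $\theta_0$ and a sheet $\gamma$ of $h$ defined for $|\xi|<\varrho+1$. Put
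\[
R=M_h(\theta_0),\qquad G=g\circ\gamma,\qquad\theta_n=\theta_0-n/\tau .
\]
The level $\theta_3$ is at most $C_1\tau^{-1/2}$ below the original one, where $C_1=4C_0+3$.

Take $\mathfrak b=2\tau$. It suffices to show that, for any sequence of such data with $T\to\infty$, a subsequence has pairs of level $\theta_3$ and polynomial complexity. We have $R\ge e^{c\sqrt\tau}$, and $R\to\infty$ by Lemma \ref{lem:h}. So $R$ is superpolynomial.

Consider the following domain on the principal branch of the sheet:
\[
\Sigma=\{R<\Re\zeta<8R,\ |\Im\zeta|<2R\}\cup\{|\Re\zeta|<8R,\ R/400<\Im\zeta<R\}.
\]
We call the second rectangle the \emph{band}. A bounded number of times we shall shrink $\Sigma$ by a small absolute multiple of $R$, keeping the notation. Let $\zeta_*=\ii R/100$, and let $p_*$ be the corresponding point of the sheet. The part of the sheet over the disc $D_*=\{|\zeta-\zeta_*|<R/200\}$ lies in $W_{\theta_3}$.

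By Lemma \ref{lem:barrier} there is an interval of integers $I=[m_0,m_0+n_1]\subset[4R,5R]$, with $cR\le n_1\le10^{-4}R$, such that no exceptional integer lies within $n_1$ of $I\cup(-I)$. For $m$ within $n_1$ of $I$, the function $h+m$ maps $W_{\theta_0}$ into $\Sigma$.

\smallskip
\emph{Step 1: a sufficient condition.} Suppose we find a pair $(h,y)$ of level $\theta_1$ whose multiplier $\omega$ has polynomial order, a holomorphic function $\Psi$ on $\Sigma$, and an integer $1\le n\le n_1$, such that:
\begin{enumerate}[\rm (A)]
\item $y\circ\gamma=\Psi$ on $D_*$, and $y$ is nowhere equal to $\Psi_m:=\omega^{-m}\Psi(h+m)$ for $m=m_0,\ m_0+n$;
\item $|\Psi|\le e^{\poly}$ and $|\omega^{-n}\Psi(\zeta+n)-\Psi(\zeta)|\ge e^{-\poly}$.
\end{enumerate}
Then $(y-\Psi_{m_0})/(\Psi_{m_0+n}-\Psi_{m_0})$ omits $0$ and $1$, and its modulus at $p_*$ is at most $e^{\poly}$. Lemma \ref{lem:Harnack}(b) gives $M_y(\theta_2)\le e^{\poly}$. Condition (B) at $\zeta_*$ gives $M_y(\theta_3)\ge e^{-\poly}$. If $\omega=1$, both bounds persist after subtracting $y(0)$. By convexity $s_y(\theta_3)$ is polynomial, as required.

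\smallskip
\emph{Step 2: the rational case.} By \eqref{eq:sep}, $\Delta=DG$ has no zeros. Write
\[
q(\zeta)=\Delta(\zeta+1)/\Delta(\zeta)=\ee(\lambda(\zeta)).
\]
Suppose that there are coprime integers $k,l$, with $l\ge1$ polynomial, such that
\begin{equation}\label{eq:rational}
\lambda=k/l+O(\poly/R)\quad\text{on }\Sigma .
\end{equation}
Apply Lemma \ref{lem:sum} to $\log\Delta$ minus a linear function. It gives $\Delta=b\,\ee(k\zeta/l)E$, where $b$ is periodic without zeros and $|\log E|\le\poly$. Apply it again to $G/b$. With $\omega=\ee(-k/l)$ and a periodic $a$, we get
\[
G=a+b\,\ee(k\zeta/l)\Psi,\qquad|\Psi|\le Re^{\poly},\qquad\omega^{-1}\Psi(\zeta+1)-\Psi(\zeta)=E(\zeta).
\]
The function $y=(g-a(h))\,\ee(-kh/l)/b(h)$ forms a pair with $h$ and satisfies (A).

If $l\ge2$, then $(\omega^{-1}-1)\Psi=E-\omega^{-1}D\Psi$. Cauchy's estimate for $D\Psi$ gives $|\Psi|\le e^{\poly}$, so (B) holds with $n=1$. If $l=1$, divide $y$ and $\Psi$ by $R$. Since $|(\log E)'|\le\poly/R$, there is an $n\le n_1$ with $R/n$ polynomial such that $\log E$ varies by at most $1/10$ over $n$ steps. Then (B) holds for this $n$. So \eqref{eq:rational} completes the proof.

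\smallskip
\emph{Step 3: $\lambda$ is almost constant.} For integers $1\le n\le Re^{-\varrho}/10$, the function
\[
Q_n(\zeta)=\frac{G(\zeta+2n)-G(\zeta+n)}{G(\zeta+n)-G(\zeta)}
\]
maps $\{|\xi|<\varrho\}$ to $\C\setminus\{0,-1\}$. Its hyperbolic oscillation on $\{|\xi|<20\}$ is as small as we wish if $\varrho$ is large. We have $Q_1=q$ and
\[
Q_{2n}(\zeta)=Q_n(\zeta)\,Q_n(\zeta+n)\,\frac{1+Q_n(\zeta+2n)}{1+Q_n(\zeta)} .
\]
Let $j$ be the least power of $2$ such that $|Q_j(R)-1|\ge1/10$ or $2j>Re^{-\varrho}/10$.

Suppose $j\ge2$. For powers of two $n<j$ we have $|Q_n-1|<1/5$ on $\{|\xi|<20\}$. With principal logarithms, the identity gives $|\log Q_j|<1$ and
\begin{equation}\label{eq:dyadic}
\Bigl|\frac{\log Q_{2n}(\zeta)}{2n}-\frac{\log Q_n(\zeta)}n\Bigr|\le C\max_{[\zeta,\zeta+2n]}|(\log Q_n)'| .
\end{equation}
By Cauchy's estimate the right side is $O(1/R)$. Summing from $n$ to $j$ yields $|\log Q_n|\le C\sqrt{n/j}$ on $\{|\xi|<18\}$. The right side of \eqref{eq:dyadic} is therefore $O(\sqrt{n/j}/R)$ on $\{|\xi|<16\}$. Summing once more, we obtain there
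\[
2\pi\ii\lambda=j^{-1}\log Q_j+O(1/R).
\]
For $j=1$ this holds trivially, with the branch which is principal at $\zeta=R$.

If $R/j$ is polynomial, we have \eqref{eq:rational} with $k=0$ and $l=1$. Otherwise $|Q_j(R)-1|\ge1/10$. Setting $\lambda_0=\lambda(R)$, we then have
\begin{equation}\label{eq:lambda}
|\lambda-\lambda_0|\le\epsilon|\lambda_0|\ \text{ on }\{|\xi|<16\},\qquad|\Re\lambda_0|\le\tfrac12,\qquad j|\lambda_0|\ge c .
\end{equation}
In particular $N=R|\lambda_0|$ and $N'=\min\{N,R\}$ are superpolynomial. We assume this from now on.

What follows can equally be done on the mirror image $\Sigma^-$ of $\Sigma$ in the imaginary axis, on the branch which shares the band, with steps $-1$ in place of $1$. This replaces $\lambda_0$ by $-\lambda_0$. Call $\Sigma$ \emph{usable} if $\Im\lambda_0\ge-2\epsilon|\lambda_0|$, and $\Sigma^-$ usable if $\Im\lambda_0\le2\epsilon|\lambda_0|$. By symmetry we may assume that $\Sigma$ is usable.

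\smallskip
\emph{Step 4: a centre.} We claim that there is a periodic function $a$ such that
\begin{equation}\label{eq:centre}
\wt G:=G-a=\frac{\Delta}{q-1}\,(1+\negl)\quad\text{on }\Sigma .
\end{equation}
The constants in this step are absolute and independent of $\epsilon$. We have $|q|\le e^{C\epsilon N'/R}$ and $|q-1|\asymp N'/R$. Define
\[
v_0=\frac1{q-1},\qquad v_{n+1}=-\frac q{q-1}\,Dv_n .
\]
Cauchy's estimate gives $|v_1|\le CR/N'^2$. Let $n_2=\lfloor cN'\rfloor$ with $c$ small. Shrinking the domain by a constant multiple of $R/n_2$ at each step, we get $\sup|v_{n+1}|\le\frac12\sup|v_n|$ for $n\le n_2$. Put $v=v_0+\dots+v_{n_2}$ and $G_1=G-v\Delta$. Then $v=v_0(1+O(1/N'))$. Since $D(v\Delta)=\Delta\,((q-1)v+qDv)$, we have
\[
|DG_1|=|(q-1)v_{n_2+1}\Delta|\le Ce^{-cN'}|\Delta| .
\]

As in Step 2, Lemma \ref{lem:sum} and \eqref{eq:lambda} give $\Delta=b\,\ee(\lambda_0\zeta)E$ with $|\log E|\le C\epsilon N$. Apply Lemma \ref{lem:sum} to $G_1/b$, with $\mu=\Re\lambda_0$, on a rectangle of width $6$ at the right end of $\Sigma$. We obtain a periodic $a$ with
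\[
|G_1-a|\le CRe^{-cN'+C\epsilon N}|\Delta|\quad\text{on this rectangle.}
\]
Now let $\zeta$ lie at least $cR$ to the left of the rectangle. For $n\ge0$ we have $|\Delta(\zeta+n)|\le e^{C\epsilon N'}|\Delta(\zeta)|$. If $N\ne N'$, then $\Im\lambda\ge|\lambda_0|/2$, so $|\Delta(\zeta+n)|\le e^{-cN}|\Delta(\zeta)|$ when $\zeta+n$ lies in the rectangle. Sum $DG_1$ from $\zeta$ to the rectangle. For small $\epsilon$ this gives $|G_1-a|\le CRe^{-cN'/2}|\Delta|$ at $\zeta$, which proves \eqref{eq:centre}.

If both sides are usable, then $|\lambda_0|\le1$ and $|\lambda'|\le C|\lambda_0|/R$. In that case \eqref{eq:centre} shows that the two functions $\wt G$ agree on the band up to a factor $1+\negl$.

\smallskip
\emph{Step 5: the centre is omitted.} We show that either \eqref{eq:rational} holds or, for a suitable usable side, $g-a(h)$ has no zeros on $W_{\theta_1}$.

Write $\wt G(\zeta+n)/\wt G(\zeta)=\ee(\ell_n(\zeta))$, where $\ell_n(\zeta)=\ell_1(\zeta)+\dots+\ell_1(\zeta+n-1)$. By \eqref{eq:centre} and Cauchy's estimate we can take $\ell_1=\lambda+O(1/R)$. By \eqref{eq:sep}, $\ell_n$ omits $\Z$ for $n\ge1$. For $m\in I$, the function
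\[
U=\frac{g-a(h)}{\wt G(h+m)}\quad\text{on }W_{\theta_0}
\]
is nowhere equal to any of the functions $\ee(\ell_n(h+m))$, $0\le n\le n_1$. Also $\log|U(p_*)|=2\pi\Im\ell_m(\zeta_*)$. Put
\[
\kappa=1+\max_{m\in I}|\Im\ell_m(\zeta_*)| .
\]

Suppose first that $\kappa$ is superpolynomial, and let $m$ attain the maximum. If $\Im\ell_m(\zeta_*)<0$, then $\Sigma^-$ is usable. By \eqref{eq:Landau} along the band, $-\Im\ell_m(\zeta_*-m)$ is then superpolynomial as well. So, after changing sides if necessary, $\log|U(p_*)|$ is positive and superpolynomial. Step 3 gives $j\le n_1$ and $c\le|\ee(\ell_j)-1|\le C$. Lemma \ref{lem:Harnack}(b), applied to $(U-1)/(\ee(\ell_j(h+m))-1)$, shows that $|U|\to\infty$ uniformly on $W_{\theta_1}$.

Suppose next that $\kappa$ is polynomial. For $n\le n_1$ we have $|\Im\ell_n(\zeta_*+m_0)|\le2\kappa$, so \eqref{eq:Landau} gives $|\ell_n'|\le C\kappa/R$ on $\Sigma$. Since $D\ell_n(\zeta)=\ell_1(\zeta+n)-\ell_1(\zeta)$, it follows that $n_1\ell_1=\ell_{n_1}+O(\kappa)$. Hence
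\[
\ell_1=\mu+O(\poly/R)\qquad\text{for some }\mu\in\R .
\]
Both sides are then usable, and the same estimate holds on $\Sigma^-$ with $-\mu$. By Dirichlet's theorem there are coprime $k,l$ with $l\le\sqrt R$ and $|\mu-k/l|\le1/(l\sqrt R)$. If $l$ and $R|\mu-k/l|$ are both polynomial, we have \eqref{eq:rational}.

Otherwise put $J=l$ if $l$ is superpolynomial, and $J=\lceil|\mu-k/l|^{-1}\rceil$ if it is not. Then $J/R$ is negligible, and the numbers $n\mu$, $0\le n\le J$, leave only negligible gaps in $\R/\Z$. Moreover $\ell_n=n\mu+\negl$ for these $n$. So there is a superpolynomial integer $N_0$ such that each $N_0$-th root of unity is uniformly within $1/(10N_0)$ of one of the functions $\ee(\ell_n)$, $n\le J$.

Fix $m\in I$. Lemma \ref{lem:Harnack}(c) now applies to $U$, and also to $u(\zeta)=\wt G(\zeta)/\wt G(\zeta+m)$ on the band. If $|u(\zeta_*-m)|\ge1$, it gives $|U(p_*)|=|u(\zeta_*)|\ge1-C/N_0$. If not, then $|\wt G(\zeta_*)|>|\wt G(\zeta_*-m)|$, and we change sides. In both cases $|U(p_*)|\ge1-\negl$. Lemma \ref{lem:Harnack}(c) then gives $|U|\ge1/2$ on $W_{\theta_1}$.

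\smallskip
\emph{Step 6: taking the logarithm.} We may now assume that $g-a(h)$ has no zeros on $W_{\theta_1}$. For a suitable integer $k$, the function $g^*=\log(g-a(h))-2\pi\ii kh$ has period $1$ in $x_1$, and $(h,g^*)$ is a pair. Let $G^*=\log\wt G-2\pi\ii k\zeta$, with the branch equal to $g^*\circ\gamma$ on $D_*$. For some integer $k'$ we have $DG^*=2\pi\ii(\ell_1+k')$. Since $|\lambda_0|\le|\lambda_0+k'|$, \eqref{eq:lambda} gives
\[
DG^*=d\,(1+O(\epsilon)),\qquad d=2\pi\ii(\lambda_0+k').
\]
By Lemma \ref{lem:sum}, $G^*=a^*+Rd\,\Psi$ with $a^*$ periodic and $|\Psi|\le C$. Conditions (A) and (B) hold for $y=(g^*-a^*(h))/(Rd)$, $\omega=1$ and $n=n_1$.
\end{proof}

\begin{lemma}\label{lem:B}
Given $0<\alpha\le1/10$, there are $\nu_0$ and $c_1>0$ with the following property. If $\nu\ge\nu_0$ and there is a pair of level $\theta\ge3$ and complexity at most $\nu$, then there is a pair of level $\theta-5\nu^{-c_1}$ which has complexity at most $\nu/2$ or satisfies $s_h\le\nu^\alpha$ at that level.
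\end{lemma}

\begin{proof}
Consider a sequence of counterexamples with $\mathfrak b=\nu\to\infty$. Put
\[
\delta=\nu^{-c_1},\qquad\Lambda=\nu^{c_1},\qquad B=\nu^{2/5},\qquad Y=y^l,\qquad M=M_Y .
\]
Here $c_1\le\alpha/10$ is so small that the finitely many fixed powers of $\Lambda=1/\delta$ occurring below are at most $\nu^{1/10}$. We have $l\le\nu^2$ and $s_Y\le\nu$.

\smallskip
\emph{Step 1: an omitted value suffices.} Suppose that $y-\beta$ has no zeros on $W_{\theta-\delta}$, where
\begin{equation}\label{eq:omit}
\beta=0\ \text{ if }l\ge2,\qquad|\beta|\le M(\theta-3\delta)/10\ \text{ if }l=1 .
\end{equation}
Let $y^*=\log(y-\beta)-\log(y(0)-\beta)$. The maxima of $|y-\beta|$ on $W_{\theta-\delta}$ and on $W_{\theta-3\delta}$ differ by a factor at most $e^\nu$. So Lemma \ref{lem:Harnack}(a) gives $M_{y^*}(\theta-2\delta)\le\poly$. The translation $x_1\mapsto x_1+1$ changes $y^*$ by a constant $2\pi\ii\kappa$, with $\ee(\kappa)=\omega$.

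If $\kappa=0$, then $l=1$, and \eqref{eq:omit} gives $M_{y^*}(\theta-3\delta)\ge1$. So $(h,y^*)$ is a pair of level $\theta-3\delta$ and complexity $O(\delta^{-1}\log\nu)$. If $\kappa\ne0$, then $|\kappa|\ge1/l$. Put $h^*=y^*/(2\pi\ii\kappa)$. One checks from Definition \ref{def:pair} that $(h^*,h-h^*)$ is a pair with multiplier $1$. Since $M_{h^*}\ge1$, we have $s_{h^*}(\theta-3\delta)=O(\delta^{-1}\log\nu)$. In both cases the conclusion of the lemma holds.

This settles the case $\sqrt l>\nu/2$. Indeed, then $s_y\le4/\nu$, so some $p\in W_{\theta-\delta}$ has $|y(p)|\ge(1-4/\nu)M_y(\theta)$. Lemma \ref{lem:Harnack}(a) gives $|y-y(p)|\le C\delta^{-C}M_y(\theta)/\nu$ on $W_{\theta-\delta}$, so $y$ has no zeros there.

If $\sqrt l\le\nu/2$ and $s_Y(\theta-5\delta)\le\nu/2$, there is nothing to prove. So we may assume that
\begin{equation}\label{eq:regular}
\nu/2\le s_Y\le\nu\quad\text{on }[\theta-5\delta,\theta].
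\end{equation}

\smallskip
\emph{Step 2: a shear.} Lemma \ref{lem:WV} gives $\theta_0\in[\theta-\frac23\delta,\theta-\frac13\delta]$ and an injective sheet $\gamma_0$ of $Y$, defined for $|\xi|<10B$. Normalize $M(\theta_0)=1$, so that $Y\circ\gamma_0=e^\xi$ and $M(\theta-5\delta)\ge e^{-\nu}$. Let $H=h\circ\gamma_0$.

By Definition \ref{def:pair}(ii), $H(\xi+2\pi\ii)-H(\xi)$ omits a coset of $l\Z$. By \eqref{eq:Landau}, the quantity $l+|H(\xi+2\pi\ii)-H(\xi)|$ is comparable on $\{|\xi|<8B\}$ to a single number $d$. Lemma \ref{lem:sum}, in the variable $\xi/(2\pi\ii)$, gives
\[
H(\xi)=\phi(e^\xi)+O(Bd)\qquad\text{for }|\Re\xi|<4B,\ |\Im\xi|<B,
\]
with $\phi$ holomorphic on an annulus. Let $\phi_+$ be the part of its Laurent series with positive exponents. We replace $h$ by $h-\phi_+(Y)$, and $H$ accordingly. The result is a pair of level $\theta_0+3B/\nu$. Its domain contains the image under $\gamma_0$ of the rectangle
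\[
\mathcal R=\{|\Re\xi|\le B,\ |\Im\xi|\le10\}.
\]
The left side of $\mathcal R$ is mapped into $W_{\theta_0-B/(2\nu)}$. This bounds $d$. By the maximum principle at infinity, it also bounds what remains of $\phi$. Hence
\begin{equation}\label{eq:H}
|H|\le\poly\cdot M_h\bigl(\theta_0-B/(2\nu)\bigr)\quad\text{on }\mathcal R .
\end{equation}

\smallskip
\emph{Step 3: a sheet of the new $h$.} Start at the level $\theta_0$ with $\tau=s_h(\theta_0)$. Halve $\tau$ as in the proof of Lemma \ref{lem:A}, now using intervals of length $C\Lambda^2/\tau$. If $\tau$ falls to $\nu^\alpha$ or below, the level has dropped by $O(\Lambda^2\nu^{-\alpha})=o(\delta)$, and we are done.

Otherwise we obtain $\tau>\nu^\alpha$, a level $\theta_1\ge\theta_0-C\Lambda^2/\tau$, and a sheet $\gamma$ of $h$ in $W_{\theta_0}$, defined for $|\xi|<10\Lambda$. Here $\zeta=Re^\xi$ with $R=M_h(\theta_1)\ge e^{c\Lambda^2}$, so $|\zeta|$ is superpolynomial on the whole sheet. The function $G=y\circ\gamma$ satisfies $|G|\le1$. Put $\theta_2=\theta_1-\Lambda/\tau$. Then $\theta_2\ge\theta-\frac34\delta$, and
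\begin{equation}\label{eq:levels}
M_h(\theta_2)\le Re^{-\Lambda/2},\qquad\gamma(\xi)\in W_{\theta_2-\Lambda/\tau}\ \text{ if }\Re\xi\le-3\Lambda .
\end{equation}

By \eqref{eq:sep}, $\Delta(\zeta)=\omega^{-1}G(\zeta+1)-G(\zeta)$ has no zeros. Set
\[
\Delta^\#=\zeta\Delta,\quad v=G'\quad\text{if }l=1;\qquad\Delta^\#=\Delta,\quad v=(\omega^{-1}-1)G\quad\text{if }l\ge2 .
\]
Then $|\Delta^\#|\le C$ for $|\xi|<9\Lambda$. By Cauchy's estimate, $|v(\zeta)-\Delta(\zeta)|$ is at most $Cl|\zeta|^{-1/2}$ times the maximum of $|v|$ on the disc of radius $|\zeta|^{1/2}$ about $\zeta$. Iterating this $n=\lfloor|\zeta|^{1/4}/2\rfloor$ times gives
\[
|v(\zeta)-\Delta(\zeta)|\le|\zeta|^{-1/4}\max_{|\zeta'-\zeta|\le|\zeta|^{3/4}}|\Delta(\zeta')|+C|\zeta|^{-n/4}.
\]
Harnack's inequality for $\log(C/|\Delta^\#|)$ leaves two cases on $\{|\xi|<7\Lambda\}$.
\begin{itemize}
\item \emph{The degenerate case:} $|\Delta^\#|\le e^{-S}$ with $S$ superpolynomial. Then, for a possibly smaller superpolynomial $S$, the function $G$ is within $e^{-S}$ of a constant. This constant is $0$ if $l\ge2$.
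\item \emph{The nondegenerate case:} $|\Delta^\#|\ge e^{-\poly}$. Then $v=\Delta(1+\negl)$ has no zeros, and $|d\log v/d\xi|\le\poly$.
\end{itemize}

Choose an integer $m\in[R/2,2R]$ such that $m,\dots,m+l-1$ are not exceptional in Lemma \ref{lem:barrier}, and put $\beta=G(m)$. On the set $\{|h|\le Re^{-\Lambda/4}\}$, which contains $W_{\theta_2}$, define
\[
G_n=\omega^{-m-n}G(h+m+n),\qquad0\le n<l .
\]
The functions $y-G_n$ have no zeros there.

In the nondegenerate case with $l=1$ we choose $m$ more carefully. There is a disc about $R$, of radius $R/\poly$, on which $\log G'$ varies by at most $1/10$. In the concentric disc of half the radius, take nonexceptional integers $m,m'$ with $R/|m-m'|$ polynomial. Order them so that $\beta'=G(m')$ satisfies $|\beta'|\le|\beta|$. Then
\begin{equation}\label{eq:two}
|G_0-\beta|+|G(h+m')-\beta'|\le\negl\cdot|\beta-\beta'| .
\end{equation}
Consequently, in the nondegenerate case with any $l$,
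\begin{equation}\label{eq:const}
G_n=\omega^{-m-n}\beta\,(1+\negl).
\end{equation}

\smallskip
\emph{Step 4: $|\beta|^l\le M(\theta-4\delta)$.} Suppose not. Then $|\beta|\ge e^{-\nu}$. So the degenerate case can occur only for $l=1$, and \eqref{eq:const} holds there too. We first prove that
\begin{equation}\label{eq:deep}
|\beta|^l\le\exp(-\nu^{1/4})\,M(\theta_2).
\end{equation}

Assume $\tau\ge\nu^{2/3}$. Then $\theta_0-\theta_2\le C\Lambda^2\nu^{-2/3}\le B/(2\nu)$. By \eqref{eq:H} and \eqref{eq:levels}, the functions $G_n$ are defined on $\gamma_0(\mathcal R)$. Suppose $|\beta|^l\ge e^{-B/2}$. Then $\beta^l=e^{\xi_0}$ with $-B/2\le\Re\xi_0\le0$ and $|\Im\xi_0|\le\pi$, so $y(\gamma_0(\xi_0))=\omega^{-m-n}\beta$ for some $n$. On the circle $|\xi-\xi_0|=1$, the function $y\circ\gamma_0$ differs from this value by at least $|\beta|/(2l)$. By \eqref{eq:const} and Rouch\'e's theorem, $y-G_n$ has a zero, which is impossible. So $|\beta|^l<e^{-B/2}$. Since $M(\theta_2)\ge\exp(-C\Lambda^2\nu^{1/3})$, we get \eqref{eq:deep}.

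Assume $\tau<\nu^{2/3}$. Choose integers $m=m_0>m_1>\dots>m_N$, with consecutive ratios in $[1.09,1.1]$, stopping at the first $N$ with $m_{N-1}\le Re^{-3\Lambda}$. Then $N\le C\Lambda$. We claim that
\begin{equation}\label{eq:Koebe}
|\beta|^l\le\exp(\Lambda^C)\max\{|G(m_{N-1})|^l,|G(m_N)|^l\}.
\end{equation}
This is clear in the degenerate case. In the nondegenerate case put $d_j=m_{j-1}-m_j$. In the domain $\{|\xi|<6\Lambda,\ |\zeta|>m_j/2\}$, the hyperbolic distance from $m_j$ to $Re^\Lambda$ is $O(\log\Lambda)$.

If $l=1$, the function
\[
\frac{G(\zeta+d_j)-G(\zeta)}{G(\zeta-d_{j+1})-G(\zeta)}
\]
omits $0$ and $1$ on this domain. At $Re^\Lambda$ its modulus is at most $2$, because $G'$ is nearly constant between the three points involved. By Lemma \ref{lem:Harnack}(b), its modulus at $m_j$ is at most $\exp(\Lambda^C)$. Multiplying these bounds and summing the differences gives \eqref{eq:Koebe}.

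If $l\ge2$, the function $u=G(\zeta+d_j)/G(\zeta)$ is nowhere equal to any of
\[
\omega^{d_j-n}G(\zeta+n)/G(\zeta)=\omega^{d_j-n}(1+\negl),\qquad0\le n<l .
\]
Also $u(Re^\Lambda)=1+\negl$. Lemma \ref{lem:Harnack}(c) gives $l\log^+|u(m_j)|\le\Lambda^C$, and \eqref{eq:Koebe} follows again.

By \eqref{eq:levels} and \eqref{eq:regular}, the maximum in \eqref{eq:Koebe} is at most $\exp(-\nu\Lambda/(2\tau))M(\theta_2)$. Since $\nu/\tau>\nu^{1/3}$, this proves \eqref{eq:deep}.

Now define $\theta_3$ by $M(\theta_3)=|\beta|^l$. Then $\theta-4\delta<\theta_3\le\theta_2-\nu^{-3/4}$. The function
\[
U=-\beta^{-l}\prod_{n=0}^{l-1}(y-G_n)
\]
has no zeros on $W_{\theta_2}$, and $|U|\le e^{\poly}$ there. By \eqref{eq:const}, $U=(1-Y/\beta^l)(1+\negl)$ wherever $|Y/\beta^l|\notin[\frac12,2]$. Put $\eta=\nu^{-9/10}$. By \eqref{eq:regular}, a branch $u$ of $\log U$ satisfies $M_u(\theta_3-\eta)\le\negl$ and $M_u(\theta_3+\eta)\ge1$. Lemma \ref{lem:Harnack}(a) gives $M_u(\theta_3+3\eta)\le\poly$. These three bounds contradict the convexity of $\log M_u$.

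\smallskip
\emph{Step 5: conclusion.} By Step 4 and \eqref{eq:regular}, there is a point $p\in W_{\theta-3\delta}$ with
\[
|Y(p)|=M(\theta-3\delta)\ge\max\{e^{\nu\delta/2}|\beta|^l,\ e^{-\nu}\}.
\]
We apply Lemma \ref{lem:Harnack} on $W_{\theta_2}$ to get estimates on $W_{\theta-\delta}$.

In the degenerate case, $y-G_0$ has no zeros, is bounded by $2$, and has modulus at least $e^{-\nu}/2$ at $p$. Part (a) gives $|y-G_0|\ge e^{-\poly}$. Hence $y$ omits $\beta$ if $l=1$, and omits $0$ if $l\ge2$.

In the nondegenerate case with $l=1$, the function $w=(y-G_0)/(G(h+m')-G_0)$ omits $0$ and $1$, and $\log|w(p)|\ge\nu\delta/3$. Part (b) gives $|w|>1$. So $y$ omits $\beta$, by \eqref{eq:two}.

In the nondegenerate case with $l\ge2$, \eqref{eq:const} allows us to apply part (c) to $y/\beta$. We get $1+l\log^+|y/\beta|\ge c\nu\delta^C>1$. So $y$ omits $0$.

In every case Step 1 applies, and the lemma is proved.
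\end{proof}

\begin{proof}[Proof of Theorem \ref{th:descent}]
Set $L=C_1+4$, which is an absolute constant. Take $\alpha=1/(2C_2)$ in Lemma \ref{lem:B}, and enlarge $\nu_0$ so that $(4\nu^\alpha)^{C_2}\le\nu/2$ for all $\nu\ge\nu_0$.

Suppose we have a pair of complexity at most $\nu$, where $\nu\ge\nu_0$. Apply Lemma \ref{lem:B}, which lowers the level by $5\nu^{-c_1}$. If the new complexity is at most $\nu/2$, put $\nu'=\nu/2$. Otherwise apply Lemma \ref{lem:A} as well, and put $\nu'=(2\tau)^{C_2}\le\nu/2$. This lowers the level by a further amount
\[
C_1\tau^{-1/2}\le\min\bigl\{C_1,\ 2C_1\nu'^{\,-1/(2C_2)}\bigr\}.
\]
In both cases the resulting pair has complexity at most $\nu'$.

Start with a pair of level $L$, and repeat until $\nu'<\nu_0$. The numbers $\nu$ decrease at least geometrically. So if $\nu_0$ is large, all losses of level together are at most $1$, whatever the initial complexity, apart from a possible application of Lemma \ref{lem:A} in the last round. That application costs at most $C_1$. Thus both lemmas are applicable at every stage, and the final pair has level at least $3$ and complexity less than $\nu_0$.
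\end{proof}

\end{document}
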